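\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\newcommand{\inth}{\textstyle\int}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\PIdeg}{PI.deg}

\begin{document}

\title{Prime Hopf Algebras of GK-dimension One are Wild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, the prime affine Hopf algebras of
Gelfand-Kirillov dimension one and finite global dimension have been
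classified by means of the homological integral. Brown, Goodearl and
Zhang asked for a classification without the assumption on the global
dimension. We show that this problem is wild, and that it remains wild
for every prescribed order of the homological integral. We also disprove
a conjecture of Liu, according to which his partial classification would
have been complete.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

Let $k$ be an algebraically closed field of characteristic zero, and let
$H$ be a prime affine Hopf algebra over $k$ of Gelfand-Kirillov dimension
(GK-dimension) one. Then $H$ is a finite module over its affine center
\cite{SW}, and it is Artin-Schelter Gorenstein of injective dimension one
\cite{WZ}. So the homological integral $\inth^l=\Ext^1_H({}_Hk,{}_HH)$ of
Lu, Wu and Zhang \cite{LWZ} is a one-dimensional right $H$-module. Its
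order under the tensor product is the \emph{integral order} $io(H)$, and
$H$ is \emph{unimodular} if $io(H)=1$.

Suppose first that $H$ is \emph{regular}, that is, of finite global
dimension. By \cite[Theorem 7.1]{LWZ},
\begin{equation}
\label{E0.0.1}
io(H)=\PIdeg(H). \tag{E0.0.1}
\end{equation}
Starting from this formula, Liu \cite{Li1}, Brown and Zhang \cite{BZ1},
and Wu, Liu and Ding \cite{WLD} classified the regular $H$. The resulting
list depends only on integers and roots of unity.

For $H$ that need not be regular, the best result so far is due to Liu
\cite{Li2}. He replaced regularity by two of its consequences:

\smallskip
(Hyp1) There is an algebra map $\pi:H\to k$ of order $\PIdeg(H)$.

(Hyp2) The fixed rings of the winding automorphisms of $\pi$ are domains.
\smallskip

\noindent
He listed all $H$ satisfying these hypotheses and conjectured that they
always hold. Goodearl \cite{Go}, following \cite{BZ1}, asks whether a
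classification similar to the regular one exists in general. Brown and
Zhang \cite[Question 1.14]{BZ2} ask for the classification without (Hyp1)
and (Hyp2).

Our main result is that no list of this kind can be expected. Recall that
a classification problem is \emph{wild} if it contains the classification
of pairs of square matrices up to simultaneous conjugation. A solution of
such a problem would classify the finite dimensional modules over every
affine algebra; see \cite{GP,Dr}.

\begin{theorem}
\label{thm0.1}
Let $n$ and $r$ be positive integers. There is a prime affine noetherian
algebra $E$ of GK-dimension one which carries, for every pair $(A,B)$ of
$r\times r$ matrices over $k$, a pointed Hopf algebra structure $H(A,B)$
with the following properties.
\begin{enumerate}
\item[(a)] $io(H(A,B))=n$ and $\PIdeg(H(A,B))=2^{4r+1}n$.
\item[(b)] $H(A,B)\cong H(A',B')$ as Hopf algebras if and only if
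$A'=PAP^{-1}$ and $B'=PBP^{-1}$ for some $P\in GL_r(k)$.
\end{enumerate}
\end{theorem}

The Hopf algebra $H(A,B)$ has an explicit presentation in which the
entries of $A$ and $B$ occur as coefficients [Example \ref{ex3.3}]. The
counit of $E$ is the same for all $(A,B)$. The homological integral
depends only on the algebra and its counit, as is observed in \cite{LWZ},
so neither it nor any other such invariant separates the members of the
family.

The case $n=1$ gives a wild family of unimodular Hopf algebras. In
contrast, the only regular unimodular ones are $k[x]$ and $k[x^{\pm1}]$
\cite[Theorem 7.1]{LWZ}. Theorem \ref{thm0.1} also applies to Goodearl's
problem of classifying the prime Hopf algebras of GK-dimension at most
two \cite{Go}.

\begin{corollary}
\label{cor0.2}
For every $d\geq1$, the classification of prime affine noetherian Hopf
algebras of GK-dimension $d$ is wild.
\end{corollary}

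Liu's conjecture fails already in PI degrees two and three, and each of
his two hypotheses can be the cause.

\begin{theorem}
\label{thm0.3}
There are unimodular prime affine Hopf algebras $H$ of GK-dimension one
of the following kinds.
\begin{enumerate}
\item[(a)] $\PIdeg(H)$ is any prescribed odd number $\ell\geq3$, and the
counit is the only algebra map $H\to k$. In particular \textup{(Hyp1)}
fails.
\item[(b)] $\PIdeg(H)=2$, \textup{(Hyp1)} holds, and \textup{(Hyp2)}
fails for every $\pi$. The center of $H$ may be chosen to have a function
field of any prescribed genus, or to have the function field of any
prescribed elliptic curve.
\end{enumerate}
\end{theorem}

For regular $H$ the center is always $k[x]$ or $k[x^{\pm1}]$
\cite[Proposition 1.17]{BZ2}. The last result measures the failure of
\eqref{E0.0.1}.

\begin{theorem}
\label{thm0.4}
Whenever $n$ divides $N$, there is a prime affine Hopf algebra $H$ of
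GK-dimension one with $io(H)=n$ and $\PIdeg(H)=N$.
\end{theorem}

All of our examples are finite over a central group algebra
$k[t^{\pm1}]$. By the change of rings formula of \cite{LWZ}, the
homological integral is read from the fibre at $t=1$. Primeness and the
PI degree are read from the generic fibre. Regularity ties these two
fibres together through \eqref{E0.0.1}, and without it we can adjust them
separately. Section \ref{sec1} sets this up. Sections \ref{sec2} and
\ref{sec3} prove Theorem \ref{thm0.1}, and Section \ref{sec4} proves
Theorems \ref{thm0.3} and \ref{thm0.4}.

The building blocks are of familiar types. The Hopf algebras in Section
\ref{sec2} are liftings of quantum linear spaces, as in
Andruskiewitsch-Schneider \cite{AS} and
Beattie-D\u{a}sc\u{a}lescu-Gr\"unenfelder \cite{BDG}. Those authors used
the lifting parameters to produce infinite families of finite dimensional
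Hopf algebras. Deciding primeness from the determinant of an
anticommutator form goes back to Bell's work on Lie superalgebras
\cite{Be}. Section \ref{sec4} uses a quotient of the quantum group of De
Concini and Kac \cite{DK}. The contribution here is to show that these
constructions give \emph{prime} algebras in GK-dimension one, with
prescribed integral and with arbitrary matrix parameters.

\section{Integrals and Gluing}
\label{sec1}

Throughout, $R=k[t^{\pm1}]$ is the Hopf algebra with $t$ group-like, and
$K=k(t)$. Unadorned tensor products are over $k$. Our reference for Hopf
algebras is \cite{Mo}.

\begin{definition}
\label{def1.1}
A Hopf algebra $H$ is \emph{fibred} if it contains $R$ as a central Hopf
subalgebra and is free of finite rank as an $R$-module. Its \emph{special
fibre} is the finite dimensional Hopf algebra $\overline H=H/(t-1)$. Its
\emph{generic fibre} is the $K$-algebra $H_K=H\otimes_RK$.
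\end{definition}

\begin{lemma}
\label{lem1.2}
Let $H$ be fibred.
\begin{enumerate}
\item[(a)] $H$ is affine, noetherian and PI, of GK-dimension one.
\item[(b)] As a right $H$-module, $\inth^l_H$ is isomorphic to the space
of left integrals in $\overline H$. In particular
$io(H)=io(\overline H)$.
\item[(c)] $H$ is prime if and only if $H_K$ is simple. In that case the
center of $H_K$ is the field of fractions of the center of $H$, and
$\PIdeg(H)$ is the degree of $H_K$ over its center.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $H$ is a finite module over the central subalgebra
$R$. Hence $H$ is Artin-Schelter Gorenstein \cite[Theorem 0.1]{WZ}. The
element $t-1$ is a central non-zero-divisor and generates a Hopf ideal,
so (b) is \cite[Lemma 2.6(c)]{LWZ}. For (c), note that $H_K$ is finite
dimensional over $K$ and is obtained from $H$ by inverting central
non-zero-divisors.
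\end{proof}

\begin{lemma}
\label{lem1.3}
Let $H$ and $H'$ be fibred.
\begin{enumerate}
\item[(a)] $H\otimes_RH'$ is a fibred Hopf algebra, and
$io(H\otimes_RH')=\lcm\{io(H),io(H')\}$.
\item[(b)] Suppose that $H$ and $H'$ are prime, and that the centers $Z$
of $H_K$ and $Z'$ of $H'_K$ have coprime degrees over $K$. Then
$H\otimes_RH'$ is prime, its generic fibre has center $Z\otimes_KZ'$, and
its PI degree is $\PIdeg(H)\PIdeg(H')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The algebra $H\otimes_RH'$ is the quotient of $H\otimes H'$ by the
ideal generated by $t\otimes1-1\otimes t$. This is a difference of
group-like elements, so the ideal is a Hopf ideal. The quotient is free
over $R$ and has special fibre $\overline H\otimes\overline{H'}$. Now
apply Lemma \ref{lem1.2}(b) and \cite[Lemma 2.8]{LWZ}.

(b) By the assumption on degrees, $Z\otimes_KZ'$ is a field. Over this
field, $H_K\otimes_KH'_K$ is the tensor product of scalar extensions of
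the central simple algebras $H_K$ and $H'_K$. The claims follow from
Lemma \ref{lem1.2}(c).
\end{proof}

The next example is used to prescribe the integral order.

\begin{example}[Liu \cite{Li1}]
\label{ex1.4}
Fix $n\geq1$ and a primitive $n$th root of unity $\xi$. Let $L_n$ be
generated by $h^{\pm1}$ and $x$ subject to
$$xh=\xi hx,\qquad x^n=1-h^n.$$
It is a Hopf algebra with $h$ group-like and
$\Delta(x)=x\otimes1+h\otimes x$. Put $t=h^n$. Then $L_n$ is fibred, with
$R$-basis $\{x^ih^j\mid0\leq i,j<n\}$. Note that $L_1=R$.

The generic fibre is the symbol algebra $(1-t,t)$, which is central
simple of degree $n$ over $K$. The special fibre is the Taft algebra. It
has left integral $\Lambda=(\sum_{j=0}^{n-1}h^j)x^{n-1}$, and
$\Lambda h=\xi^{-1}\Lambda$. So $L_n$ is prime and
$io(L_n)=\PIdeg(L_n)=n$.
\end{example}

\section{Clifford Hopf Algebras}
\label{sec2}

By a \emph{graded form} we mean a pair $(V,\beta)$, where
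$V=\bigoplus_{a\in\mathbb Z}V_a$ is a nonzero finite dimensional graded
vector space and $\beta$ is a symmetric bilinear form on $V$ with
$\beta(V_a,V_{-a})=0$ for all $a$. Define an $R$-bilinear form $\beta_t$
on $V\otimes R$ by
$$\beta_t(v,w)=\beta(v,w)(1-t^{a+b})\qquad(v\in V_a,\ w\in V_b).$$
Let $e_1,\dots,e_m$ be a homogeneous basis of $V$, and put
$$\delta=\det(\beta_t(e_i,e_j))\in R.$$
A change of homogeneous basis multiplies $\delta$ by a nonzero scalar.

\begin{definition}
\label{def2.1}
Let $C(V,\beta)$ be the $R$-algebra generated by $V$ and an element $g$,
subject to
\begin{equation}
\label{E2.1.1}
g^2=1,\qquad gv=-vg,\qquad vw+wv=\beta_t(v,w)\qquad(v,w\in V).
\tag{E2.1.1}
\end{equation}
\end{definition}

Thus $C(V,\beta)$ is the Clifford algebra of the orthogonal sum of
$V\otimes R$ and the line $Rg$. It is free over $R$ on the elements $e_I$
and $e_Ig$, where $e_I$ runs over the ordered square-free monomials in
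$e_1,\dots,e_m$.

\begin{lemma}
\label{lem2.2}
$C(V,\beta)$ is a fibred Hopf algebra in which $t$ and $g$ are group-like
and
$$\Delta(v)=v\otimes1+gt^a\otimes v,\qquad\epsilon(v)=0,\qquad
S(v)=-gt^{-a}v\qquad(v\in V_a).$$
\end{lemma}

\begin{proof}
It is clear that $\Delta$, $\epsilon$ and $S$ respect the first two
relations in \eqref{E2.1.1}. Let $v\in V_a$ and $w\in V_b$, and write
$z=vw+wv$. Since $g$ anticommutes with $V$, the mixed terms in
$\Delta(v)\Delta(w)+\Delta(w)\Delta(v)$ cancel, and what remains is
$$z\otimes1+t^{a+b}\otimes z.$$
The element $1-t^{a+b}$ satisfies the same coproduct formula, so $\Delta$
respects the third relation. So does $\epsilon$, because $\beta_t$
vanishes at $t=1$. Finally
$$S(w)S(v)+S(v)S(w)=-t^{-a-b}z=\beta(v,w)(1-t^{-a-b})=S(\beta_t(v,w)).$$
The Hopf algebra axioms need only be checked on the generators, where
they are immediate.
\end{proof}

\begin{proposition}
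\label{prop2.3}
Let $C=C(V,\beta)$ and $m=\dim V$.
\begin{enumerate}
\item[(a)] If $m$ is even, then $C$ is unimodular. If $m$ is odd, then
$io(C)=2$.
\item[(b)] If $m$ is odd, then $C$ is prime if and only if $\delta\neq0$.
In that case $C_K$ has center $K$ and $\PIdeg(C)=2^{(m+1)/2}$.
\item[(c)] If $m$ is even, then $C$ is prime if and only if $\delta$ is
not a square in $K$. In that case $C_K$ has center $K(\sqrt\delta)$ and
$\PIdeg(C)=2^{m/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In $\overline C$ the elements of $V$ anticommute, so
$\Lambda=(1+g)e_1\cdots e_m$ is a left integral. We have $\Lambda V=0$
and $\Lambda g=(-1)^m\Lambda$. Apply Lemma \ref{lem1.2}(b).

(b,c) The algebra $C_K$ is the Clifford algebra of a form of rank $m+1$
over $K$. Every scalar in $k$ is a square, so this form has discriminant
$\delta$ up to squares. If $\delta=0$, the radical of the form generates
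a nonzero nilpotent ideal.

Suppose $\delta\neq0$. By the structure theory of Clifford algebras
\cite[Chapter V, \S2]{La}, $C_K$ is central simple over $K$ when $m+1$ is
even. When $m+1$ is odd, $C_K$ is the tensor product of
$K[y]/(y^2-\delta)$ with a central simple $K$-algebra of dimension $2^m$.
Now use Lemma \ref{lem1.2}(c).
\end{proof}

So the integral sees only the parity of $m$, while the PI degree grows
with $m$.

\section{Isomorphisms}
\label{sec3}

Fix $n$ and $\xi$ as in Example \ref{ex1.4}, and put
$$H_n(V,\beta)=C(V,\beta)\otimes_RL_n.$$
Let $\Gamma=\langle g\rangle\times\langle h\rangle\cong
\mathbb Z_2\times\mathbb Z$. Then $t=h^n\in\Gamma$, and the elements
$e_Ix^i\gamma$ with $0\leq i<n$ and $\gamma\in\Gamma$ form a $k$-basis of
$H_n(V,\beta)$. For $\gamma\in\Gamma$ let
$$P^{\pm}_\gamma=\{y\in H_n(V,\beta)\mid
\Delta(y)=y\otimes1+\gamma\otimes y,\ \ gyg=\pm y\}.$$

\begin{lemma}
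\label{lem3.1}
The Hopf algebra $H_n(V,\beta)$ is pointed, and $\Gamma$ is its group of
group-like elements. Moreover:
\begin{enumerate}
\item[(a)] $P^-_\gamma=V_a$ if $\gamma=gt^a$, and $P^-_\gamma=0$ if
$\gamma\notin g\langle t\rangle$.
\item[(b)] $P^+_\gamma=k(1-\gamma)$, except that $P^+_h=k(1-h)\oplus kx$
when $n>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $e_Ix^i\gamma$ the degree $|I|+i$. This defines a Hopf algebra
filtration whose degree zero part is $k\Gamma$, and the first assertion
follows \cite[Lemma 5.3.4]{Mo}.

The associated graded Hopf algebra is the bosonization by $k\Gamma$ of
the quantum linear space $\Lambda(V)\otimes k[x]/(x^n)$. It is
coradically graded; compare \cite[Lemma 3.4]{AS}. Indeed, the component
of the coproduct which splits off one generator is given by the
contractions $\partial/\partial e_j$ on $\Lambda(V)$ and the
$\xi$-derivative on $k[x]/(x^n)$, and these operators have no common
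kernel in positive degree.

Consequently every skew primitive element of $H_n(V,\beta)$ has degree at
most one. On elements of degree one the coproduct is given by
$$\Delta(v\gamma')=v\gamma'\otimes\gamma'+gt^a\gamma'\otimes v\gamma',
\qquad
\Delta(x\gamma')=x\gamma'\otimes\gamma'+h\gamma'\otimes x\gamma',$$
where $v\in V_a$ and $\gamma'\in\Gamma$. Comparing coefficients, we see
that the solutions of $\Delta(y)=y\otimes1+\gamma\otimes y$ are spanned
by $1-\gamma$, by $V_a$ if $\gamma=gt^a$, and by $x$ if $\gamma=h$. Since
$g$ anticommutes with $V$ and commutes with $x$ and $\Gamma$, we obtain
(a) and (b).
\end{proof}

We can now solve the isomorphism problem within the family.

\begin{theorem}
\label{thm3.2}
Let $(V,\beta)$ and $(V',\beta')$ be graded forms. The Hopf algebras
$H_n(V,\beta)$ and $H_n(V',\beta')$ are isomorphic if and only if one of
the following holds.
\begin{enumerate}
\item[(a)] There is an isometry $V\to V'$ taking $V_a$ onto $V'_a$ for
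all $a$.
\item[(b)] $n=1$, and there is an isometry $V\to V'$ taking $V_a$ onto
$V'_{-a}$ for all $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
An isometry as in (a) extends to an isomorphism fixing $g$, $h$ and $x$.
An isometry as in (b) extends to an isomorphism fixing $g$ and sending
$t$ to $t^{-1}$.

Conversely, let $\phi:H_n(V,\beta)\to H_n(V',\beta')$ be a Hopf algebra
isomorphism. By Lemma \ref{lem3.1} it restricts to an automorphism of
$\Gamma$. The only element of order two in $\Gamma$ is $g$, so
$\phi(g)=g$. Therefore $\phi$ carries $P^\pm_\gamma$ onto the
corresponding space $P^\pm_{\phi(\gamma)}$ of $H_n(V',\beta')$. In
particular $\phi(V)=V'$, by Lemma \ref{lem3.1}(a).

The subgroup of $\Gamma$ that centralizes $V$ is $\langle h\rangle$, and
the same holds for $V'$. Hence $\phi(h)=h^s$ with $s=\pm1$. If $n>1$,
then $s=1$ by Lemma \ref{lem3.1}(b). Now $\phi(gt^a)=gt^{sa}$, so
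$\phi(V_a)=V'_{sa}$.

Let $v\in V_a$ and $w\in V_b$. Applying $\phi$ to the last relation in
\eqref{E2.1.1} gives
$$\beta'(\phi v,\phi w)(1-t^{s(a+b)})=\beta(v,w)(1-t^{s(a+b)}).$$
So $\beta'(\phi v,\phi w)=\beta(v,w)$ when $a+b\neq0$. When $a+b=0$, both
of these values are zero by the definition of a graded form. Thus
$\phi|_V$ is an isometry.
\end{proof}

It remains to encode a pair of matrices in a graded form.

\begin{example}
\label{ex3.3}
Let $A$ and $B$ be $r\times r$ matrices, and let $I$ be the identity
matrix of size $r$. Put
$$(M_{ij})=\begin{pmatrix}
I&I&A&0\\ 0&I&I&B\\ 0&0&I&I\\ 0&0&0&I
\end{pmatrix}.$$
Let $V$ have the following ten nonzero homogeneous components. For
$1\leq i\leq4$, the component $V_{-i}$ is the space of rows of length
$r$. For $1\leq j\leq4$, the component $V_{j+1}$ is the space of columns
of length $r$. Finally $V_1=kp$ and $V_6=kq$. Define
$$\beta(u,u')=uM_{ij}u'\quad(u\in V_{-i},\ u'\in V_{j+1}),\qquad
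\beta(p,p)=\beta(q,q)=1.$$
Extend by symmetry, and let all other pairs of components be orthogonal.
We have $\beta(V_a,V_{-a})=0$, because $M_{i,i-1}=0$ and $p$ is
orthogonal to $V_{-1}$. So $(V,\beta)$ is a graded form, and
$\dim V=8r+2$. Define
$$H(A,B)=H_n(V,\beta).$$
\end{example}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
We first identify the underlying algebra. The pairing $\beta_t$ between
the rows and the columns has block matrix
$$\bigl((1-t^{\,j+1-i})M_{ij}\bigr)=(1-t)N.$$
Here $N$ has entries in $k[t]$ and is block upper triangular, with
identity blocks on the diagonal. So $N$ is invertible over $R$. Change
the $R$-basis of the columns by $N^{-1}$. Then $\beta_t$ becomes the
orthogonal sum of $(1-t)$ times the hyperbolic form of rank $8r$ and the
diagonal form $\langle1-t^2,\,1-t^{12}\rangle$.

This form does not depend on $(A,B)$. An isometry of quadratic
$R$-modules induces an isomorphism of Clifford algebras, so all the
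$H(A,B)$ are isomorphic as algebras to a single algebra $E$. These
isomorphisms fix $g$ and $L_n$ and preserve $V\otimes R$. Hence they also
preserve the counit.

(a) The same change of basis shows that, up to sign,
$$\delta=(1-t)^{8r}(1-t^2)(1-t^{12}).$$
This has a simple zero at $t=\sqrt{-1}$, so it is not a square. By
Proposition \ref{prop2.3}, $C(V,\beta)$ is prime and unimodular of PI
degree $2^{4r+1}$. The generic fibre of $L_n$ has center $K$. So Lemma
\ref{lem1.3} and Example \ref{ex1.4} show that $H(A,B)$ is prime, of
integral order $n$ and PI degree $2^{4r+1}n$. It is affine and noetherian
of GK-dimension one by Lemma \ref{lem1.2}, and pointed by Lemma
\ref{lem3.1}.

(b) Since $V_6\neq0$ and $V_{-6}=0$, case (b) of Theorem \ref{thm3.2}
cannot occur. So $H(A,B)\cong H(A',B')$ if and only if the two forms are
related by a degree preserving isometry.

Such an isometry acts on $V_{-i}$ by $u\mapsto uP_i^{-1}$ and on
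$V_{j+1}$ by $u'\mapsto Q_ju'$, where $P_i,Q_j\in GL_r(k)$ satisfy
$$M'_{ij}=P_iM_{ij}Q_j^{-1}\qquad(1\leq i,j\leq4).$$
The diagonal blocks give $P_i=Q_i$, and the blocks just above the
diagonal give $P_i=Q_{i+1}$. So all eight matrices are equal to one
matrix $P$. The blocks in positions $(1,3)$ and $(2,4)$ then give
$A'=PAP^{-1}$ and $B'=PBP^{-1}$. Conversely, any such $P$ defines a
degree preserving isometry fixing $p$ and $q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.2}]
Consider $H(A,B)\otimes k[y_1,\dots,y_{d-1}]$, with each $y_i$ primitive.
This Hopf algebra is prime, affine and noetherian of GK-dimension $d$. By
Lemma \ref{lem3.1}, $H(A,B)$ has no nonzero primitive elements. So the
primitive elements of the tensor product are spanned by the $y_i$, and
$H(A,B)$ is recovered as the quotient by the ideal they generate. Apply
Theorem \ref{thm0.1}(b).
\end{proof}

\begin{remark}
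\label{rem3.4}
The proof of Theorem \ref{thm0.1} works over any algebraically closed
field in which $2n\neq0$. In characteristic three the zero of $\delta$ at
$\sqrt{-1}$ is triple, which serves equally well.
\end{remark}

\section{Liu's Hypotheses}
\label{sec4}

Let $\ell\geq3$ be odd and let $\omega$ be a primitive $\ell$th root of
unity. Let $U$ be the quantized enveloping algebra of $sl_2$ at $\omega$.
It is generated by $e$, $f$ and $c^{\pm1}$, with relations
$$cec^{-1}=\omega^2e,\qquad cfc^{-1}=\omega^{-2}f,\qquad
ef-fe=c-c^{-1}.$$
The element $c$ is group-like, and
$$\Delta(e)=e\otimes1+c\otimes e,\qquad
\Delta(f)=f\otimes c^{-1}+1\otimes f.$$
Put $t=c^\ell$. We use the following standard facts \cite{DK}. The
elements $e^\ell$, $f^\ell$ and $t$ are central, and $U$ is free over
$k[e^\ell,f^\ell,t^{\pm1}]$ on the monomials $e^if^jc^s$ with
$0\leq i,j,s<\ell$. Moreover
$$\Delta(e^\ell)=e^\ell\otimes1+t\otimes e^\ell,\qquad
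\Delta(f^\ell)=f^\ell\otimes t^{-1}+1\otimes f^\ell.$$
It follows that
$$U_\ell=U/(e^\ell-1+t,\ f^\ell)$$
is a fibred Hopf algebra, of rank $\ell^3$ over $R$.

\begin{lemma}
\label{lem4.1}
\begin{enumerate}
\item[(a)] The counit is the only algebra map $U_\ell\to k$. In
particular $U_\ell$ is unimodular.
\item[(b)] $U_\ell$ is prime of PI degree $\ell$, and the center of
$(U_\ell)_K$ has degree $\ell$ over $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\pi:U_\ell\to k$ be an algebra map. Since $\omega^2\neq1$, we
have $\pi(e)=\pi(f)=0$. The relations then give $\pi(c)^2=1$ and
$\pi(c)^\ell=1$. As $\ell$ is odd, $\pi(c)=1$. The homological integral
is one-dimensional, so it must be the trivial module.

(b) Let $D$ be the $K$-subalgebra of $(U_\ell)_K$ generated by $e$ and
$c$. It is the symbol algebra $(1-t,t)$, which is central simple of
degree $\ell$. The Casimir element
$$\Omega=(\omega-\omega^{-1})fe+\omega c+\omega^{-1}c^{-1}$$
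is central. Since $e$ is invertible in $(U_\ell)_K$, the element $f$ lies
in the subalgebra generated by $D$ and $\Omega$. Therefore
$$(U_\ell)_K\cong D\otimes_KK[\Omega].$$
Comparing dimensions gives $\dim_KK[\Omega]=\ell$. It remains to show
that $K[\Omega]$ is a field.

Let $w^\ell=t$. Over $k(w)$, consider the module induced from the
character $f\mapsto0$, $c\mapsto w$ of the subalgebra generated by $f$
and $c$. It has dimension $\ell$. On its generator $v$ we have
$fev=-(w-w^{-1})v$, so $\Omega$ acts as the scalar
$$-(\omega-\omega^{-1})(w-w^{-1})+\omega w+\omega^{-1}w^{-1}
=\omega^{-1}w+\omega w^{-1}.$$
The $\ell$ substitutions $w\mapsto\omega^jw$ take this scalar to distinct
values, so it has degree $\ell$ over $K$. Thus $K[\Omega]$ maps onto a
field of degree $\ell$ over $K$, and is therefore isomorphic to that
field. Now apply Lemma \ref{lem1.2}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
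(a) Take $H=U_\ell$ and use Lemma \ref{lem4.1}.

(b) Take $H=C(V,\beta)$, where $\dim V=2$ and $\delta$ is not a square.
By Proposition \ref{prop2.3}, $H$ is prime and unimodular of PI degree
two, and its center has function field $K(\sqrt\delta)$. The algebra map
with $t\mapsto1$, $g\mapsto-1$ and $V\mapsto0$ has order two, so (Hyp1)
holds.

Every algebra map $\pi:H\to k$ kills $V$, because $g$ anticommutes with
$V$. Hence the winding automorphism $y\mapsto\sum y_1\pi(y_2)$ fixes $V$
pointwise. The subalgebra generated by $V$ is not commutative, since
$$e_1e_2-e_2e_1=2e_1e_2-\beta_t(e_1,e_2)\neq0.$$
An affine domain of GK-dimension at most one over $k$ is commutative, by
\cite{SW} and Tsen's theorem. So this subalgebra is not a domain, and
(Hyp2) fails for every $\pi$.

To obtain genus $\gamma\geq0$, let $e_1,e_2$ be orthonormal of degrees
$1$ and $\gamma+2$. Then
$$\delta=(1-t^2)(1-t^{2\gamma+4})
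=(1-t^2)^2(1+t^2+\cdots+t^{2\gamma+2}).$$
The last factor has $2\gamma+2$ distinct roots. So $\delta$ is not a
square, and $K(\sqrt\delta)$ has genus $\gamma$.

To obtain elliptic curves, let $e_1,e_2$ have degrees $1$ and $3$. Put
$\beta(e_i,e_i)=1$ and $\beta(e_1,e_2)=\lambda$, where $\lambda^2\neq1$.
Then
$$\delta=(1-t^2)(1-t^6)-\lambda^2(1-t^4)^2
=(1-\lambda^2)(1-t^2)^2(t^4+\mu t^2+1),$$
with $\mu=(1-2\lambda^2)/(1-\lambda^2)$. Every $\mu\neq2$ arises in this
way, and every elliptic curve over $k$ is birational to
$y^2=t^4+\mu t^2+1$ for some $\mu\neq\pm2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.4}]
Write $N=n\,2^j\ell$ with $\ell$ odd. If $j\geq1$, let $V$ have an
orthonormal basis consisting of $2j-1$ elements of degree $1$ and one
element of degree $2$. Then $\delta=(1-t^2)^{2j-1}(1-t^4)$ is not a
square. So $C=C(V,\beta)$ is prime and unimodular of PI degree $2^j$. Put
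$$H=L_n\otimes_RC\otimes_RU_\ell,$$
omitting $C$ if $j=0$ and omitting $U_\ell$ if $\ell=1$. The centers of
the three generic fibres have degrees $1$, $2$ and $\ell$ over $K$, which
are pairwise coprime. By Lemma \ref{lem1.3}, $H$ is prime of integral
order $n$ and PI degree $N$.
\end{proof}

By \eqref{E0.0.1}, the Hopf algebras just constructed have infinite
global dimension whenever $n\neq N$. We have not proved a converse to
Theorem \ref{thm0.4}.

\begin{question}
\label{que4.2}
Does $io(H)$ divide $\PIdeg(H)$ for every prime affine Hopf algebra $H$
of GK-dimension one?
\end{question}

Theorem \ref{thm0.1} concerns isomorphisms of Hopf algebras. For fixed
$n$ and $r$, the $H(A,B)$ share their underlying algebra and their
associated graded Hopf algebra. So coarser classifications are not ruled
out.

\begin{question}
\label{que4.3}
Can the prime affine Hopf algebras of GK-dimension one be classified up
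to isomorphism of algebras, or up to cocycle deformation?
\end{question}

\end{document}
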